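# A classification of algebraic potentials admitting a cubic invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the algebraic potentials on the Euclidean plane which admit a cubic invariant at arbitrary energy. No assumption is made about the third rank Killing tensor, and neither homogeneity nor separability is required. Every such potential either separates in Cartesian or polar coordinates or belongs to one of three families, due to Drach, to Holt, and to Fokas and Lagerström. Since the separable cases have been classified, this proves that the known algebraic cases are the only ones. We also show that, in the absence of a linear invariant, the Killing tensor is constant or has one of four normal forms.

## 1. Introduction

Deciding which plane potentials possess a second invariant is one of the oldest problems of analytical mechanics. For quadratic invariants the answer goes back to Bertrand and Darboux. For cubic invariants the determining equations are nonlinear and overdetermined, and there has been only a list of examples, with no proof of completeness.

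That list begins with Drach [1], who worked in the complex plane. Real examples were studied by Fokas and Lagerström [2], Holt [3] and Thompson [4], and were reviewed by Hietarinta [5]. Karlovini and Rosquist [6] used the Jacobi metric to reduce the problem to three equations involving a polynomial $S(z)$ of degree at most three. They found solutions with $S$ a monomial, tabulated the systems then known, and left open whether solutions of other types exist.

The later completeness results known to us place strong conditions on the potential. They assume a linear invariant [7], separation in Cartesian [8], polar [9] or parabolic [10] coordinates, or a homogeneous polynomial potential [11]. The more recent search in [12] again fixes special values of the parameters in the Killing tensor.

Here we allow the general ten-parameter Killing tensor and an arbitrary algebraic potential. We prove that if such a potential has a cubic invariant and does not separate in Cartesian or polar coordinates, then, up to a motion and an additive constant, it is one of

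$$V=y^{-2/3}\left[c_1(4x^2+3y^2)+c_2x+c_3\right],\tag{1a}$$
$$V=c_1(xy)^{-2/3},\tag{1b}$$
$$V=\left(c_1+c_2\sqrt{r+x}+c_3\sqrt{r-x}\right)/r.\tag{1c}$$

The method is to follow the potential into the complex domain, where it must become unbounded somewhere, and to solve the equations there using Puiseux series and Newton polygons. A pole along a non-null curve makes the Killing tensor an invariant of billiard reflection in that curve. This links one step to the theory of polynomially integrable billiards of Bolotin, Bialy, Mironov and Glutsyuk (see [13]), although we prove the case we need directly. The results are collected in Section 8.

## 2. Determining equations and initial forms

Let $H=\frac12|\mathbf p|^2+V$, where $V$ is algebraic over $\mathbb C(x,y)$ and real on some open set. The odd and even parts of an invariant are conserved separately. A cubic invariant may therefore be taken as $I=A+B$, with $A\neq0$ cubic and $B$ linear in the momenta. As is well known [4, 5], $A$ is a real cubic form in $p_x$, $p_y$ and $L=xp_y-yp_x$. Regarding $B$ also as a vector field, the remaining conditions are

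$$\mathbf p\cdot\nabla B=\nabla V\cdot\nabla_{\mathbf p}A,\tag{2}$$
$$B\cdot\nabla V=0.\tag{3}$$

With $A=A_0p_x^3+A_1p_x^2p_y+A_2p_xp_y^2+A_3p_y^3$ and $B=Pp_x+Rp_y$, eq. (2) reads

$$P_x=3A_0V_x+A_1V_y,\qquad P_y+R_x=2A_1V_x+2A_2V_y,\qquad R_y=A_2V_x+3A_3V_y.\tag{4}$$

We also use null variables $z=x+iy$, $w=x-iy$, their momenta $p,q$, and $\Lambda=zp-wq=-iL$. Write $A=Sp^3+Mp^2q+\bar Mpq^2+\bar Sq^3$ and $B=bp+\bar bq$, so that $S(z)$ is the polynomial of [6]. After a rescaling of $V$, eq. (2) becomes

$$b_w=3SV_z+MV_w,\qquad b_z+\bar b_w=2MV_z+2\bar MV_w,\qquad \bar b_z=\bar MV_z+3\bar SV_w.\tag{5}$$

Eliminating $B$ from (2) gives a third order linear equation for $V$, which we call the *linear condition*.

A potential with a linear invariant depends, after a motion, on $y$ alone or on $r$ alone. **We exclude these potentials until Section 8.** Then $B$ has coefficients in the field $\mathbb C(x,y,V)$. Indeed, (4) expresses the derivatives of $(P,R,R_x-P_y)$ linearly in these three quantities, so (3) and its derivatives are linear algebraic equations for them over that field. These equations have rank three, since no Killing vector annihilates $V$.

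We work over $\mathbb C$, ignore constants added to $V$, and freely use complex motions and rescalings of $I$ or of the pair $(V,B)$. An identity proved on one branch of $V$ holds on all branches. By reality, each statement has a mirror image with $z$ and $w$ interchanged.

### Initial forms

Along any irreducible curve, each branch of $V$ is a Puiseux series in the transverse variable. Similarly, give $z,w$ rational weights $(\omega_1,\omega_2)$ and give $p,q$ the opposite weights. Each branch is then a series of quasi-homogeneous algebraic terms of decreasing weight. The first term $\hat V$ is its *initial form*, and the weight $h$ of $\hat V$ is its *growth*. The weight $(1,1)$ gives the expansion at $r=\infty$, and $(1,0)$ the expansion at $z=\infty$.

Let $\hat A$ be the initial form of $A$, and call $\operatorname{wt}\hat A+h+\omega_1+\omega_2$ the *natural weight* of $B$. The function $\hat V$ always satisfies the linear condition of $\hat A$. Moreover, one of the following holds.

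- $B$ has at most the natural weight, and its part of that weight solves (2) and (3) with $\hat A,\hat V$.
- The initial form of $B$ is a Killing vector of larger weight which annihilates $\hat V$.

The Killing vectors $\Lambda,p,q$ have weights $0,-\omega_1,-\omega_2$. Except where we discuss the second alternative, these weights exclude it.

Applying a second weight reduces the system to monomials, $\hat A=\Lambda^{3-i-j}p^iq^j$ and $\hat V=z^mw^n$. By (3), $B=\theta z^{m+1-i}w^{n+1-j}(nzp-mwq)$ for a constant $\theta$. If $s_0,\dots,s_3$ are the numerical coefficients of $S,M,\bar M,\bar S$, then (5) becomes

$$\begin{aligned}n(n+1-j)\theta&=3s_0m+s_1n,\\ [(2-i)n-(2-j)m]\theta&=2s_1m+2s_2n,\\ -m(m+1-i)\theta&=s_2m+3s_3n.\end{aligned}$$

Table 1 lists the possible rational exponents.

| $\hat A$ | $(s_0,s_1,s_2,s_3)$ | $(m,n)\ne(0,0)$ |
|---|---|---|
| $\Lambda^3$ | $(1,-3,3,-1)$ | $m=n$ |
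| $\Lambda^2q$ | $(0,1,-2,1)$ | $(-2,0),\ (-\frac43,-\frac23),\ (-\frac12,-\frac12),\ (-\frac32,-\frac12)$ |
| $\Lambda q^2$ | $(0,0,1,-1)$ | $n=0,\ (1,1),\ (-3,1)$ |
| $q^3$ | $(0,0,0,1)$ | $n=0,\ (-4,2)$ |
| $\Lambda pq$ | $(0,1,-1,0)$ | $m=n,\ (-\frac12,0),\ (0,-\frac12)$ |

*Table 1. Exponents of monomial solutions.*

The linear condition alone gives

$$\Lambda^3:\ (m-n)(m+n+2)(m+n+3)=0,\qquad \Lambda q^2:\ n(n-1)(m+3n+2)=0.\tag{6}$$

**Lemma 1.** *Let $W$ be algebraic, $\Gamma$ a line (possibly at infinity), and $O\in\Gamma$ a point on no other polar curve of $W$. Fix a branch along $\Gamma$. If the leading coefficients of all branches of larger order are finite and nonzero at $O$, then its own leading coefficient is finite at $O$.*

*Proof.* The elementary symmetric functions $e_j$ of the branches are rational, and their Laurent coefficients along $\Gamma$ are regular at $O$. Suppose $j$ branches have larger order, and let $\Pi$ be the product of their leading coefficients. The appropriate coefficient of $e_{j+l}$ is $\Pi$ times the $l$-th symmetric function of the leading coefficients of the given order. These symmetric functions are therefore regular at $O$. ∎

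## 3. Location of the poles

In what follows, a *pole* means a pole along a curve in $\mathbb C^2$, and a *wall* is a non-null straight polar line.

**Lemma 2.** *Every polar curve of $V$ is of one of two kinds.*

*(i) It is a null line through the origin or a circle about the origin, where in suitable real coordinates*
$$A=L\left(k_1L^2+k_2Lp_x+k_3|\mathbf p|^2\right).\tag{7}$$
*For a circle, $k_2=0$.*

*(ii) It is a wall. In coordinates where it is $y=0$,*
$$A=p_x\left[(a+\gamma y^2)p_x^2-c'(x)\,y\,p_xp_y+c(x)p_y^2\right],\tag{8}$$
*where $a$ is constant and $c$ is a polynomial with $c''=2\gamma$ constant.*

*Proof.* For a null line, choose a real origin so that the line is $z=0$, and let $V\sim z^{-k}v(w)$. At leading order, (5) gives $S(0)=0$ and $b\sim2Mvz^{-k}$. Then (3) gives $M(0,w)=0$. Thus $A$, as a form in $\Lambda,p,q$, is at most linear in $p$, and by reality also in $q$. This is (7).

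For a non-null curve, use arc length, the curvature $\kappa$, the Frenet components $p_t,p_n$, and the angular momentum $\ell$ about the running point. Then $p_t'=\kappa p_n$, $p_n'=-\kappa p_t$ and $\ell'=-p_n$. Write

$$A=a_0p_t^3+a_1p_t^2p_n+a_2p_tp_n^2+a_3p_n^3+\ell(b_0p_t^2+b_1p_tp_n+b_2p_n^2)+\ell^2(c_0p_t+c_1p_n)+d\ell^3 .$$

At leading order, (2) gives $a_1=0$ and $B\sim V(2a_2p_t+3a_3p_n)$. Then (3) gives $a_3=0$. Put $D=2a_2-3a_0$. Since $A$ does not depend on the running point, $a_0$ and $d$ are constant and

$$b_0=-\kappa D,\quad b_1=\tfrac12D',\quad b_2=\kappa a_2,\quad b_0'=\kappa b_1,$$
$$2c_0=b_1'+2\kappa(b_0-b_2),\quad 2c_1=b_2'+\kappa b_1,\quad c_0'=\kappa c_1,\quad c_1'+\kappa c_0=3d.$$

If $\kappa=0$ we obtain (8). Suppose $\kappa\ne0$ and $D$ is not constant. Then $\kappa=CD^{-3/2}$ and $8c_1=\kappa D'(1-9a_0/D)$. Integrating $c_0'=\kappa c_1$ gives, up to additive constants,

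$$2c_0=C^2\left(\frac{3a_0}{4D^3}-\frac1{8D^2}\right),\qquad D''=C^2\left(\frac{15a_0}{2D^3}+\frac{23}{4D^2}\right).$$

Hence $2(c_1'+\kappa c_0)$ is a finite sum of powers of $D$. Its lowest term is $-\frac{945}{16}C^3a_0^2D^{-11/2}$ if $a_0\neq0$, and $\frac{45}8C^3D^{-7/2}$ if $a_0=0$. It cannot be constant, so $D$ is constant.

If $D\ne0$, then $b_0'=0$ makes $\kappa$ constant. If $D=0$, then $c_0'=\kappa c_1$ gives $a_2\kappa\kappa'=0$, and $a_2\ne0$ because $A\neq0$. So the curve is a circle and all the coefficients are constant. Thus $A$ is invariant under rotation about the centre, which is real because $A$ determines it. ∎

## 4. Constant Killing tensors

Let $A$ have constant coefficients. By Lemma 2, all polar curves are walls. The characteristic directions of the linear condition are the roots of the real cubic $p_x\partial_{p_y}A-p_y\partial_{p_x}A$, and $V$ can branch only along characteristic lines. The $x$ direction is a root when $A_1=0$. It is a double root when also $D:=2A_2-3A_0=0$, and a triple root when in addition $A_3=0$. When $A_1=0$, eq. (4) gives, for $\rho=R_x$,

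$$\rho_x=DV_{xy},\qquad \rho_y=A_2V_{xx}+3A_3V_{xy}.\tag{9}$$

### The case of a triple root

Take $A=\frac23p_x^3+p_xp_y^2$. Eq. (4) gives

$$R=\alpha x+\kappa,\qquad P=2V+h=\alpha'x^2+2\kappa'x+\mu,\qquad \alpha=-h',$$

where $h,\alpha,\kappa,\mu$ depend on $y$. Eq. (3) splits into

$$(\alpha^3)''=0,\qquad 2\alpha\kappa''+6\alpha'\kappa'+\alpha''\kappa=0,$$
$$2\alpha'\mu+\alpha(\mu'+\alpha)+4\kappa'^2+2\kappa\kappa''=0,\qquad 2\kappa'\mu+\kappa(\mu'+\alpha)=0.$$

If $\alpha'\ne0$, take $\alpha=y^{1/3}$. After a translation of $x$ we have $\kappa\propto y^{-1/3}$. If $\kappa\ne0$, the last two equations give $\mu\propto y^{-2}$ and $\mu'+\alpha=2\mu/3y$, which are incompatible. So $\kappa=0$ and $\mu=-\frac12y^{4/3}+\delta y^{-2/3}$, which gives (1a).

If $\alpha$ is a nonzero constant, then $V_{xy}=\kappa''=0$. If $\alpha=0$, then $(\kappa^3)''=(\kappa^2\mu)'=0$, which gives (1a) with $c_1=0$.

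### The case of a cube

Take $A=\frac13p_y^3$. Then $P=h(y)$, $R=\alpha x+\kappa$ and $V=\alpha x+\kappa+F(x)$, with $\alpha=-h'$. Eq. (3) reads

$$h(\alpha+F')+(\alpha x+\kappa)(\alpha'x+\kappa')=0.$$

Suppose $\alpha'\neq0$. After a translation, $F'=F_2x^2+F_0$, with $\alpha\alpha'=-F_2h$ and $\kappa=\kappa_0/\alpha$. The remaining term is $h(\alpha+F_0+F_2\kappa_0^2\alpha^{-4})=0$, which is impossible. Hence $V_{xy}=\alpha'=0$.

### The case of a simple branch line

Suppose $V$ branches along $y=0$, with $A_1=0$ and $D\ne0$. By (9), $DV_{xyy}=A_2V_{xxx}+3A_3V_{xxy}$. So $V_x$ and $\rho$ contain only nonnegative integer powers of $y$. The fractional parts of $V,P,R$ are then $U,\,2A_2U,\,3A_3U$, where $U\sim y^\sigma$ depends on $y$ alone. By (9), the fractional part of the $x$ derivative of (3) is

$$\left(2\rho_y-3A_3D^{-1}\rho_x\right)U+\rho U'=0.$$

A leading term $y^j$ of $\rho$ would require $2j+\sigma=0$, but $\sigma$ is not an integer. Hence $\rho=0$ and $V_{xy}=0$.

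### The case of a wall

Let $y=0$ be a wall, so that $A=p_x(ap_x^2+cp_y^2)$. By the preceding cases we may assume that $cD\neq0$ and that $V$ is meromorphic along the wall. Then $R$ is holomorphic there, $R_y=cV_x$, and $DR_{yy}=cR_{xx}$.

If $V\sim gy^{-k}$, then $P\sim2cgy^{-k}$, and (3) forces $R$ to be of order $y^{k/2}$. Thus $R$ vanishes on the wall. By the wave equation it is odd in $y$, and $k=2$. Consequently

$$V=U(y)+W,\qquad W=\tfrac12[f(x+\tau y)+f(x-\tau y)],\qquad \tau^2=c/D.$$

The order $y^{-1}$ of (3) shows that $U$ has no $y^{-1}$ term. The order $y^0$ gives, for a constant $\beta$,

$$\tfrac23gc\tau^2f'''+(3af+\beta)f'=0.$$

If $a=0$, an algebraic $f$ is quadratic, and $V_{xy}=0$.

If $a\ne0$, then $f'^2$ is cubic in $f$. An algebraic solution is proportional to $x^{-2}$, up to a translation and an additive constant. After adjusting the constant in $U$, the functions $W$, $R$ and $P-2cU$ are homogeneous of degree $-2$. A term $y^n$ of $U$ with $n\ne-2$ would require $2cyW_x+nR=0$, which fails as $y\to0$. So $V$ is homogeneous of degree $-2$ and separates in polar coordinates.

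### The remaining cases

Now $V$ has no poles and no simple non-null branch lines.

*A double root.* Take $A=\frac23cp_x^3+cp_xp_y^2+\frac13p_y^3$ with $c\ne0$. Eq. (4) gives $P=2cV+h(y)$, $R=\alpha(y)x+\kappa(y)$ and $V=\alpha x+g(y)+F(x-cy)$. Here $F$ has neither poles nor branch points, so it is a polynomial. If $\deg F\ge2$, the term $2cFF'$ dominates (3) as $x\to\infty$. So $F$ is linear, and the $x^2$ term of (3) gives $\alpha\alpha'=0$. Hence $V_{xy}=0$.

*Null roots.* Here we may take $A=(p+q)pq$. Then $b=V+Z(z)$ and $\bar b=V+\bar Z(w)$, with

$$V_z+V_w=Z'+\bar Z',\qquad (ZV)_z+(\bar ZV)_w=0.$$

Take a branch $V\sim z^ev(w)$, $e>0$, at $z=\infty$. If $Z$ grew faster than $z$, the term $(ZV)_z$ could not cancel. So $Z=\lambda z+o(z)$. The two equations now give $v'=0$ and $\bar Z'=-(1+e)\lambda$. By reality $Z'$ is also constant, so $V_x$ is constant and $V_{xy}=0$.

*Three distinct non-null roots.* Now $V$ is a polynomial, and it separates if its degree $k$ is at most two. Let $k\ge3$, and consider the homogeneous top parts. Rotate so that $|\hat V|$ is maximal on the unit circle at $(1,0)$, and scale so that $\hat V(1,0)=1$. Put $R(x,0)=R_0x^k$.

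Suppose first that $\hat V=x^k+v_jx^{k-j}y^j+\cdots$ with $v_j\ne0$. Then $j\ge2$ and $2v_2\le k$. By (3), $P=-(j/k)v_jR_0x^{k-j+1}y^{j-1}+\cdots$, and (4) gives

$$A_0=0,\qquad kA_1=-(k-j+1)R_0,\qquad 2kA_1=(k-2v_2/k)R_0.$$

Hence $R_0=A_1=0$. It follows that $P\propto y^k$ and $R=kA_2x^{k-1}y+\cdots$. The order $y$ of the middle equation (4) gives $k(k-1)A_2=4A_2v_2$, and the order $y^2$ of (3) gives $A_2v_2=0$. So $A_2=0$ and $A$ is a cube, which has a double root.

If instead $\hat V=x^k$, then (3) and (4) give $A_0=A_2=0$ and $R\sim2A_1x^k$. Here $A_1\ne0$, since $A$ is not a cube. Let $V_1$ be the highest homogeneous part of $V$ depending on $y$, and $P_1$ the corresponding part of $P$. Then $P_{1,x}=A_1V_{1,y}$, and (3) gives $2xP_{1,x}+kP_1=0$. No nonzero polynomial satisfies this, so $V=V(x)$, which was excluded.

## 5. Walls with a non-constant Killing tensor

Let $A$ be as in (8) with $c$ non-constant. We may take $c=x$ or $c=x^2+\alpha$. Put $D=2c-3a$. Write $V=\sum v_m(x)y^m$, and likewise for $P$ and $R$. Eq. (4) becomes

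$$\begin{aligned}(m+1)R_{m+1}&=cv_m',\\ mP_m&=2mcv_m-R_{m-1}'-2c'v_{m-2}',\\ P_m'&=3av_m'-mc'v_m+3\gamma v_{m-2}'.\end{aligned}\tag{10}$$

The leading term $vy^{-k}$ satisfies $Dv'+(2-k)c'v=0$. The value $k=1$ is impossible, since it would force $v'=0$. Eq. (3) gives $(2-3k)v'=0$, and also $R_0=0$ if $k<1$. So there are two possibilities:

$$\text{(I)}\quad k=2,\ v=g\text{ constant};\qquad\qquad \text{(II)}\quad k=\tfrac23,\ v\propto D^{-2/3}.$$

In case (I), the coefficient of $y^{m-2}$ in (3) is $2gc\,\frac m{m+1}v_m'$ plus earlier terms. For $m=-1$ the new term is instead $-2gR_0$, and $v_{-1}'=0$. So for $m\ne0$ the derivative $v_m'$ is determined, and (10) then determines $v_m$ because $(m+2)c'\neq0$.

Hence only even powers of $y$ occur, and **$V$ is uniquely determined by $g$, $f=v_0$ and the constant $\beta=P_0-3af$.** In particular $f$ is not constant. The first conditions are

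$$\tfrac43gc\,v_2'=-(3af+\beta)f',\tag{11a}$$
$$Dv_2'+4c'v_2=\tfrac12(cf''+3c'f')'+3\gamma f',\tag{11b}$$
$$\tfrac85gc\,v_4'=-(3af+\beta)v_2'-Kf',\qquad K=4cv_2-\tfrac12(cf''+3c'f'),\tag{11c}$$
$$Dv_4'+6c'v_4=\tfrac1{12}(cv_2''+7c'v_2')'+3\gamma v_2'.\tag{11d}$$

When $a=0$ we put $u=f'$ and $\lambda=3\beta/4g$, so that $cv_2'=-\lambda u$.

We record one consequence for $a=0$ and $c=x^2+\alpha$:

$(*)$ *If $u\sim x^n$ at infinity with $n>-3$, then $n=-2$ and $\lambda=\frac32$. If $\alpha=0$, then $u\sim x^n$ at the origin with $n<-3$ is impossible.*

Indeed, (11b) gives $16xv_2=cu''+8xu'+(12+4\lambda)u$. Comparison with (11a) yields

$$(n+3)\left[(n+4)(n-1)+4\lambda\right]=0.$$

Hence $v_2\sim\frac14(n+4)x^{n-1}$ and $K\sim\frac12(n+2)x^{n+1}$. If $n\ne-2$, then (11c) makes $v_4'$ of order $x^{2n-1}$, and $n\ne0$ since $v_4$ is algebraic. The left side of (11d) then contains a nonzero multiple of $(2+6/n)x^{2n+1}$, which dominates the right side $O(x^{n-2})$. This proves $(*)$.

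### The general case

By Lemma 2, another polar curve can meet the wall only if $A$ also has the form (7), or has a second factor which is a linear momentum. This requires $A=L^2p_x$ or $A=Lp_xp_y$.

Otherwise Lemma 1 applies at every finite point of the wall. It excludes (II), since $D^{-2/3}$ has a pole. Applied to $V-gy^{-2}$, it shows that $f$ has no finite poles. Hence $f\sim x^s$ with $s>0$ on some branch at infinity.

For $a=0$ this contradicts $(*)$. For $a\ne0$, let $j=\deg c$. By (11a), $v_2'$ is of order $x^{2s-1-j}$, and $2s\neq j$ since $v_2$ is algebraic. The left side of (11b) has order at least $x^{2s-1}$, while the right side is $O(x^{s+j-3})$. This is impossible because $j\le2$.

### The case $A=L^2p_x$

Here $a=0$ and $c=x^2$. The equations are invariant under $V\to t^2V(tx,ty)$, which preserves $\beta$.

In case (I), $u$ solves an Euler equation. Its exponents are $-3$ and two numbers with sum $-3$. By $(*)$, $f=C_1x^{-2}+C_2x^{-1}$. If $C_2=0$, uniqueness and scaling make $V$ homogeneous of degree $-2$. If $C_2\ne0$, then $\lambda=\frac32$. The potential

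$$V=\frac{c_1}{r}+\frac{c_2+c_3x/r}{y^2}\tag{12}$$

has an invariant with leading term $L^2p_x$ [6, Table 3]. Its parameters can be matched to $g,C_1,C_2$, and by uniqueness it equals $V$.

In case (II) we argue for any $c$ with $a=0$. Suppose two solutions with the same leading term first differ by $\delta(x)y^m$, with $m>-\frac23$ and $m\ne0$. Then (10) and (3) give

$$2c\delta'+(m+2)c'\delta=0,\qquad 2v\delta'+3(m+1)v'\delta=0.$$

These force $m=-\frac43$, a contradiction. At $m=0$, eq. (3) gives $v_0=-\beta/2c$, where $\beta=P_0$ is constant. So $v$ and $\beta$ determine $V$. For $c=x^2$ both are invariant under scaling, so $V$ is homogeneous of degree $-2$.

### The case $A=Lp_xp_y$

Here $a=0$ and $c=x$.

In case (II), take $v=x^{-2/3}$ and put $\varepsilon=-\beta/2$. Eq. (10) gives $v_m\propto x^{-1-m/2}$ for all $m<2$. It also gives $v_2=-\frac12\varepsilon x^{-3}+Cx^{-2}$ and $P_2=-\frac12\varepsilon x^{-2}+2Cx^{-1}$. The coefficient of $x^{-11/3}y^{4/3}$ in (3) is then $(3+\frac13+2-\frac13)\varepsilon$. Hence $\beta=0$. Since $V=(xy)^{-2/3}$, $B=2V(xp_x-yp_y)$ is a solution with these data, uniqueness gives (1b).

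In case (I), eqs. (11a) and (11b) give

$$x^2u'''+5xu''+4\lambda(xu'+2u)=0.$$

The exponents at the origin are $0,1,-3$, so an algebraic solution is a Laurent polynomial. Suppose $\lambda\ne0$. Then, for some $\varepsilon\neq0$,

$$u=\varepsilon\left(x^{-2}+\tfrac3{2\lambda}x^{-3}\right),\quad v_2=\tfrac\varepsilon2\left(\lambda x^{-2}+x^{-3}\right),\quad K=\varepsilon\left(2\lambda x^{-1}+\tfrac32x^{-2}\right).$$

By (11d), $v_4=Cx^{-3}-\frac12\lambda\varepsilon x^{-4}-\frac38\varepsilon x^{-5}$. The terms $x^{-4}$ and $x^{-5}$ of (11c) now require both $\varepsilon=-\frac4{15}g\lambda$ and $\varepsilon=-\frac43g\lambda$, which is impossible.

So $\lambda=0$ and $f=C_1x+C_2x^2+C_3x^{-2}$. Then $v_2=C_2$, $K=-\frac32C_1$ and $v_4\propto x^{-3}$, and the constant term of (11c) gives $C_1=0$. By uniqueness,

$$V=C_2(x^2+y^2)+C_3x^{-2}+gy^{-2},\tag{13}$$

since this potential solves the equations with $B=xy(V_xp_y-V_yp_x)$.

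## 6. Killing tensors of the form (7)

Let $A$ have the form (7), and suppose there is no wall. The origin in (7) is determined by $A$. So by Lemma 2, $V$ has no pole on a generic curve $zw=\text{const}$. Since $V$ is not radial, it is unbounded at one end of this curve. By symmetry there is a branch of growth $\nu>0$ for the weight $(1,-1)$. Its leading monomial as $zw\to\infty$ has $m-n=\nu$.

If $k_2\ne0$, then $\hat A=\Lambda^2q$ and the natural weight is $\nu+1$. Table 1 has no entry with $m>n$, so this case is impossible.

If $k_2=0$ and $k_1\ne0$, the second initial form of $A$ is $\Lambda^3$. Table 1 excludes $m>n$ unless the Killing vector $q$ dominates $B$. In that event the monomial is $z^\nu$, which violates (6).

### The case $A=\Lambda pq$

This is the quasi-linear case of [6]. Eq. (5) gives $b=zV+Z(z)$ and $\bar b=-wV+\bar Z(w)$, and the remaining conditions are

$$zV_z-wV_w=Z'+\bar Z',\qquad (ZV)_z+(\bar ZV)_w=0.\tag{14}$$

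If $\bar Z\sim w^\sigma$ at infinity with $\sigma>1$, the first equation makes $V$ unbounded there, and $(\bar ZV)_w$ cannot cancel in the second. So $\bar Z'$ is bounded at infinity. The mirror image of our branch therefore has initial form $Cz^{-\nu}$. The Killing vector $p$ does not annihilate this, so Table 1 gives $\nu=\frac12$.

Now expand at $z=0$, on a branch where $Z'$ is of order $z^{-1/2}$. The second equation (14) forces $ZV$ to be of order $z^0$. Hence

$$Z=-Cz^{1/2}+\cdots,\qquad V=z^{-1/2}v+\cdots,\qquad v=C+\mu w^{-1/2},\qquad C\neq0.$$

By the first equation (14), a next term with $-\frac12<e<0$ would be $z^e(\alpha+\mu'w^e)$. The second equation gives $C(\alpha+\mu'w^e)=\alpha ev/(e+1)$, so this term vanishes.

Choose the additive constant in $V$ so that $Z$ has no linear term, and let $g(w)$ be the coefficient of $z^0$ in $V$. Then $\bar Z'=-wg'$ and $2(v\bar Z)'=Cg$, so

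$$2w(v\bar Z)''+C\bar Z'=0.$$

One solution is $w^{1/2}$. For $\mu\ne0$, a second is $w^{3/2}(Cw^{1/2}+\mu)^{-2}$, which would give $V$ a pole forbidden by Lemma 2. For $\mu=0$, the second is a constant, which is excluded by reality and $Z(0)=0$.

Thus $\bar Z=C'w^{1/2}$ and, by reality, $Z=-Cz^{1/2}$. The first equation (14) gives $V=Cz^{-1/2}+C'w^{-1/2}+F(zw)$, and the second gives $F\propto(zw)^{-1/2}$. This is (1c).

## 7. Potentials without poles

It remains to treat non-constant $A$, not of the form (7), with $V$ free of poles. The coefficients $e_j$ of the minimal polynomial of $V$ are then polynomials, and there are unbounded branches both at $r=\infty$ and at $z=\infty$.

Let $\Delta$ be the convex hull of the origin and the points $(m,n)/j$, where $z^mw^n$ occurs in $e_j$. For a given weight, the branches of largest positive growth correspond to a face of $\Delta$. Their initial forms are the nonzero roots of the polynomial formed from the terms on that face.

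**Lemma 3.** *Suppose that either*

*(i) $A=\Lambda^3+d\Lambda q^2+\bar d\Lambda p^2+c\Lambda pq$ with $d\ne0$, and $\omega=(1,0)$; or*

*(ii) $S$ is a nonzero multiple of $z$, and $\omega=(1,1)$.*

*If every unbounded branch for the weight $\omega$ has initial form proportional to $zw$, then $V$ is radial.*

*Proof.* Let $N$ be the number of unbounded branches. Then $e_N$ contains $(zw)^N$, and no $e_j$ has larger $\omega$-weight.

If $V$ is not radial, $\Delta$ has points with $m>n$. Decrease $\omega_2$ until the face becomes an edge issuing from $(1,1)$. This happens at some $\omega_2>-1$, where $\hat A=\Lambda q^2$ and the growth is $h=1+\omega_2>0$. By (6), each initial form on this edge is $C_1zw+C_2z^h$. Eq. (5) gives

$$b=C_1z^3,\qquad \bar b=-C_1z^2w+\frac{C_2h}{h+1}z^{h+1},$$

and (3) gives $C_1C_2h(h+2)=0$. So $N$ roots are multiples of $zw$, and $i\geq1$ roots are multiples of $z^h$. Then $e_{N+i}$ contains $(zw)^Nz^{hi}$, whose $\omega$-weight is too large. ∎

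Below, $Q$ and $C$ denote quadratic and cubic forms in $p_x,p_y$.

### The case $\deg S=3$

After a translation, $A=L^3+LQ+C$. Take a branch of growth $k>0$ at $r=\infty$. By (6), the linear condition of $L^3$ is $\partial_\phi(r\partial_r+2)(r\partial_r+3)V=0$. The other terms of $A$ lower the degree by at least two. Hence $\hat V\propto r^k$ and $V_\phi=O(r^{k-2})$.

Eq. (2) now gives $B=O(r^{k+1})$, and (3) shows that the radial component $\xi$ of $B$ is $O(r^{k-1})$. Putting $\mathbf p=\mathbf e_r$ in (2) gives $\xi_r=3C(\mathbf e_r)V_r+O(r^{k-2})$. Therefore $C=0$. Since $A$ is not of the form (7), it is as in Lemma 3(i).

Let $z^kv(w)$, $k>0$, be an initial form at $z=\infty$, where $\hat A=\Lambda(\Lambda^2+dq^2)$. The second initial form of $A$ is $\Lambda^3$ at $w=\infty$, is $\Lambda q^2$ at each of the three simple roots of $\bar S$, and is $q^3$ at any other point.

By Table 1, $v$ is of order $w^k$ at infinity, has no finite poles, and can vanish only if $k=1$. So $k=1$. The linear condition is an ordinary differential equation for $v$ with leading coefficient $\bar S$. By (6), its exponents at the roots are $-1,0,1$. Thus $v$ is unbranched and is a polynomial of degree one. The linear condition then gives $v\propto w$. By Lemma 3, $V$ is radial, which was excluded.

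### The case $\deg S=2$

At $z=\infty$, followed by $w=\infty$, the initial form of $A$ is $\Lambda^2q$. Table 1 has no entry with $m>0$, so there is no solution.

### The case $\deg S=1$

Here $A=LQ+C$, and we normalize $Q(\mathbf e_r)=c+\cos2\phi$, denoting this function also by $Q$. At $r=\infty$, with $B=\xi p_r+\eta L$, the initial system is

$$\xi_r=QV_\phi,\qquad r^{-2}\xi_\phi+\eta_r=2QV_r+2r^{-1}Q'V_\phi,$$
$$r^{-1}\xi+\eta_\phi=rQ'V_r+3(2c-Q)V_\phi,\qquad \xi V_r+\eta V_\phi=0.$$

Let $\hat V=r^kf(\phi)$ with $k>0$. If $f'=0$, then $k=2$. Otherwise the first and last equations give $\xi$ and $\eta$. The third then gives $f\propto(Q-q_0)^n$, where $n=k/2$ and $q_0=3c(k+1)/(k+2)$. The second becomes

$$Q\left[(n-1)Q'^2+(Q-q_0)Q''\right]-(4n+1)(Q-q_0)Q'^2-4(3n+1)Q(Q-q_0)^2=0.$$

This is a polynomial identity in $Q$, since $Q'^2=4-4(Q-c)^2$ and $Q''=4(c-Q)$. Setting $Q=0$ gives $c=0$ or $c^2=1$. For $c=0$ the identity reduces to $3n+2=0$, which is excluded. For $c^2=1$ we may take $Q=2\sin^2\phi$, and setting $Q=q_0$ gives $k=2$ or $k=1$.

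Thus every unbounded branch has $\hat V\propto r^2$, except that for $\hat A=Lp_y^2$ the forms $9x^2+y^2$ and $x$ are also possible. If only $r^2$ occurs, Lemma 3(ii) makes $V$ radial. So we may take, after a translation,

$$A=Lp_y^2+A_0p_x^3+A_1p_x^2p_y.$$

On a homogeneous term of $V$ for which $A_0,A_1$ do not enter, (4) gives

$$P=P(y),\qquad R_x=-2yV_y-P',\qquad yV_{xx}=2(yV_y)_y+3(xV_y)_x+P''.\tag{15}$$

*A branch with $\hat V=9x^2+y^2$.* The initial form of $B$ is $\frac23y^3p_x-6xy^2p_y$. Let $V_1$, of degree $d<2$, be the highest term of $V-\hat V$ which is not of the form $\alpha x+U(y)$. Suppose that $d>1$ or that $A_0=A_1=0$, so that (15) applies.

The earlier terms contribute to (3) only expressions affine in $x$. Write $\equiv$ for equality modulo functions of $y$. Then

$$\partial_x\left(18xP_1+2yR_1+\tfrac23y^3V_{1,x}-6xy^2V_{1,y}\right)\equiv0.$$

By (15), this is $(yV_{1,y})_y-3(xV_{1,y})_x-3V_{1,y}\equiv0$. Hence

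$$V_1\equiv\alpha x^d+\beta x^my^{3m+6},\qquad 4m+6=d,$$

where the second term is absent if $m=-2$. Since $m<-1$, the term $\beta m(m-1)x^{m-2}y^{3m+7}$ cannot cancel in the last equation (15). So $\beta=0$, and then $\alpha d(d-1)=0$. This contradicts the choice of $V_1$.

It remains to prove $A_0=A_1=0$. The term of degree one satisfies the linear condition of $Lp_y^2$. By (15), its exponent $n$ at $y=0$ obeys $n(1-n)(6-n)=0$, so the term is holomorphic there. By (4), the corresponding part of $P$ is $P_1=27A_0x^2+2A_1xy+O(y^2)$. Eq. (3) gives $18xP_1+2yR_1=O(y^2)$. Hence $A_0=0$ and $R_1(x,0)=-18A_1x^2$. At $y=0$, the middle equation (4) now reads $2A_1-36A_1=36A_1$. So $A_1=0$, and we conclude that $V_{xy}=0$.

*A branch with $\hat V=x$, and none of the preceding kind.* Here $R\sim-\frac12y^2$. Let $V_1$, of degree $d<1$, be the highest non-constant term of $V-x$. Among the branches with this initial form, choose one with $d$ maximal.

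Eq. (3) gives $P\sim\frac12y^2V_{1,y}$, while $P_x=3A_0+O(r^{d-1})$. If $d=0$ and $A_0\ne0$, then $V_{1,xy}=6A_0y^{-2}$. Otherwise $V_{1,xy}=0$, and (15) gives $V_1\propto y^d$ with $(d+2)(d+3)=0$. In either case $V_1$ has a pole in the direction $y=0$.

Now subtract from $V$ the term $x$ and, if $d<0$, the constant term of this branch. The branches of larger order then have initial forms proportional to $r^2$, $x$ or $1$. None of these vanishes in the direction $y=0$, which contradicts Lemma 1.

### The case of constant $S$

Since $A$ is neither constant nor of the form (7), a translation brings it to $\Lambda pq+sq^3+\bar sp^3$ with $s\ne0$. For positive weights with $\frac12<\omega_1/\omega_2<2$ we have $\hat A=\Lambda pq$. By Table 1, the corresponding vertex of $\Delta$ is $(k,k)$ with $k>0$.

For the weight $(2,1)$ there is therefore an initial form with $V\sim(zw)^k$ as $w\to\infty$. After rescaling $z$, it solves the system for $\hat A=\Lambda pq+q^3$. Putting $b=zV+Z$ and $\bar b=-wV+Y$, this system is

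$$Z=\kappa z^{3k/2+1},\qquad Y_z=3V_w,\qquad zV_z-wV_w=Z'+Y_w,\qquad (ZV)_z+(YV)_w=0.$$

In particular $Y\sim\frac{3k}{k+1}z^{k+1}w^{k-1}$.

If $\kappa\ne0$, the leading powers $w^k$ and $w^{2k-2}$ in the last equation must agree, so $k=2$. Then $V=z^2w^2+\gamma z^3$ and $Y=2z^3w$. The last equation gives $\kappa=-1$ and $\gamma=0$, contradicting the third, which reads $3\gamma=4\kappa+2$.

If $\kappa=0$, then $(YV)_w=0$, so $k=\frac12$. The linear equations give

$$V=(zw)^{1/2}\left(1-\tfrac16zw^{-2}+\cdots\right),\qquad Y=z^{3/2}w^{-1/2}\left(1+\tfrac3{10}zw^{-2}+\cdots\right).$$

Their product depends on $w$, a contradiction.

## 8. Classification of algebraic potentials admitting a cubic invariant

Sections 4–7 exhaust the possibilities. Section 4 treats constant $A$, and Section 5 treats non-constant $A$ with a wall. Section 6 treats the form (7) without a wall. In every other case Lemma 2 shows that there are no poles, and Section 7 applies.

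The complex normalizations cause no loss:

- If $V_{xy}=0$ in a complex frame, the real or imaginary part of this equation is the same condition in a real frame.
- If $V$ is homogeneous about a non-real point, the imaginary part of Euler's relation makes a directional derivative of $V$ constant. Then $V$ separates in Cartesian coordinates.
- In (1a) the triple root is real, and reality of $V$ makes the translations real.
- The factors of the tensors $Lp_xp_y$ and $L^2p_x$ are real when the tensors are. For $Lp_xp_y$ this is because orthogonal non-null directions cannot be complex conjugate.

We have proved the following.

**Theorem.** *Let $V$ be a real algebraic potential on an open subset of the Euclidean plane, and let $H=\frac12|\mathbf p|^2+V$ admit an invariant of degree three in the momenta. Then, after a motion and the addition of a constant, $V$ has the form $X(x)+Y(y)$, has the form $F(r)+f(\phi)/r^2$, or is one of (1a), (1b), (1c).*

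*If $V$ has no linear invariant, then, up to a motion and a factor, the leading term of every cubic invariant appears in Table 2.*

| Leading term | $\deg S$ | Potentials |
|---|---|---|
| constant | $0$, or $S=0$ | Cartesian separable; homogeneous of degree $-2$; (1a) |
| $Lp_xp_y$ | $1$ | (13); (1b) |
| $Lp_y^2$ | $1$ | Cartesian separable |
| $L^2p_x$ | $2$ | homogeneous of degree $-2$; (12) |
| $L(p_x^2+p_y^2)$ | $S=0$ | (1c) |

*Table 2. Leading terms for algebraic potentials without a linear invariant.*

The three families (1) do admit cubic invariants, which are given in Tables 1, 2 and 5 of [6]. The potentials with a linear invariant, and the Cartesian and polar separable potentials with a cubic invariant, were determined in [7], [8] and [9]. Together with those lists, the theorem gives all algebraic cases.

## 9. Comments

We have shown that the Holt potentials (1a) and the Fokas–Lagerström potential (1b) are the only algebraic potentials with a cubic invariant which can fail to have a quadratic one. The family (1c) is known to separate in parabolic coordinates [5].

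The theorem also settles, in the algebraic class, two questions left open in [6]. First, the restriction to monomial $S(z)$ loses nothing, and $S$ of degree three occurs only for potentials with a linear invariant. Second, the quasi-linear solution found there for $Z_1(z)=iz$ is the only non-central one.

The theorem does not cover transcendental potentials, such as the Toda lattice, the elliptic Calogero–Moser system and the $r^{-3}$ families in Table 4 of [6]. Algebraicity is used to guarantee that the potential has a pole or grows like a power, and to control the coefficients of its expansions. A classification of all smooth potentials would need a substitute for both steps, and that problem is not solved here.
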